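\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Designs and hypersensitivity for the quantum baker map]
{From binary kicks to Haar randomness: unitary designs and hypersensitivity
for the weakly perturbed quantum baker map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schack and Caves proposed, on numerical evidence, that the quantum baker map
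turns weak random perturbations into essentially random states. We prove this
for the Balazs--Voros map on $\C^N$, $N=2^k$, with a binary-cell perturbation.
Position space is cut into $n\ge2$ cells, and at each step a fair coin shifts
the momentum in each cell by $\pm\alpha$ lattice spacings. The noise may
consist of two bits per step, and $\alpha$ may be arbitrarily small. For every
$m$, the $m$th moment of the accumulated propagator converges to its Haar value
at rate at least $(\alpha/(n\log_2(mN)))^{C}$. For fixed $n$ and $\alpha$, the
walk is therefore an approximate unitary $m$-design after
$m\,\mathrm{polylog}(mN)$ steps. It is also hypersensitive to perturbation:
lowering the entropy of the state at time $t$ by one unit requires
$\min(t,N)/\mathrm{polylog}(N)$ units of information about the kicks. The full
law on the projective unitary group mixes in Wasserstein distance after
$N^2\,\mathrm{polylog}(N)$ steps. These bounds are optimal up to the
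logarithmic factors, the first one for $m\le N$. The main step is an exact
recursion showing that no almost conserved operator can concentrate on the
discontinuities of the map.
\end{abstract}

\maketitle

\section{Introduction}

Two nearby points drift apart under the classical baker map, by one binary
digit per iteration. Nothing of the kind happens to two states of its
Balazs--Voros quantization \cite{BV}, because a unitary operator preserves
inner products. Schack and Caves \cite{SC93,SC96} proposed to look for quantum
chaos in the response to perturbations of the dynamics. They followed each
iteration with a weak diagonal kick, drawn afresh from a finite family, and
compared two quantities. One is the entropy created by averaging over the
history of kicks. The other is the information about that history needed to
remove some of this entropy. A map is \emph{hypersensitive to perturbation} if
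the second is much larger than the first. Their simulations, and those of
Scott, Brun, Caves and Schack \cite{SBCS}, indicate that the quantum baker is
hypersensitive and that its perturbed states are spread like random vectors.

Rigorous results are scarcer. Soklakov and Schack \cite{SS} computed the
entropy production of a coarse-grained baker in the semiclassical regime.
Sepehri \cite{Sep} replaced the weak kick by $N$ independent uniform phases and
found a hierarchy of mixing times for the accumulated propagator: two moments
equilibrate in $\Theta(\log N)$ steps, while the full law needs about $N$
steps. He left open whether such a hierarchy survives for discrete, spatially
correlated binary-cell perturbations, to which his arguments do not apply.

The two problems are quite different. Averaging over $N$ uniform phases erases
all off-diagonal entries and leaves a classical Markov chain. A weak kick that
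is smooth on macroscopic cells does almost nothing in one step, so the
randomness has to be spread by the chaotic dynamics. Semiclassical
approximations describe that dynamics only up to the Ehrenfest time and away
from the discontinuities of the map. A mixing bound must hold at all later
times and for all inputs, including those that sit on a discontinuity.

We now define the evolution. Let $N=2^k$ and $M=N/2$, let $F=F_N$ be the
Fourier matrix $(F_N)_{xy}=N^{-1/2}e^{-2\pi ixy/N}$, $0\le x,y<N$, and put
\[
 B=F_N^*(F_M\oplus F_M).
\]
Choose a number of cells $n\in\{2,4,\dots,N\}$ and a strength $\alpha>0$. Site
$x$ lies in cell $c(x)=\lfloor nx/N\rfloor$. For $\sigma\in\{\pm1\}^n$ set
\begin{equation}\label{eq:walk}
 D_\sigma=\diag\bigl(e^{2\pi i\alpha\sigma_{c(x)}x/N}\bigr)_{0\le x<N},
 \qquad U_{t+1}=D_{\sigma^{t+1}}BU_t,\qquad U_0=I,
\end{equation}
where $\sigma^1,\sigma^2,\dots$ are independent and uniform. In each cell the
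kick shifts the momentum by $\pm\alpha$ lattice spacings. It satisfies
$\|D_\sigma-I\|\le2\pi\alpha$ and does not alter the classical limit. The
family is modelled on that of Schack and Caves, but we do not claim to cover
every convention for it. In particular, our proof uses the fact that the phase
may jump at the cell boundary $x=M$.

The closest mixing results concern random circuits. These form designs of all
orders \cite{BHH,CHHLMT}, and Baer and Haah \cite{BH} recently obtained
spectral gaps independent of both dimension and moment for brickwork circuits
and random Pauli rotations. There the randomness is applied directly to every
qubit. For a finite generating set of a compact semisimple group, Dolgopyat
\cite{Dol} and Varj\'u \cite{Var} bound the gap in terms of the
representation, with constants that depend on the group. Here the dimension
grows, while for $n=2$ the step law stays uniform on four explicit matrices.

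\subsection{Main results}

Throughout, $0<\alpha\le\alpha_0$ and $N\ge N_0$, where $\alpha_0$ and $N_0$
are absolute constants. The letters $C,c$ also denote positive absolute
constants. Both $n$ and $\alpha$ may depend on $N$. Put
\[
 L_m=\frac n\alpha\log_2(mN),\qquad L=L_1=\frac{nk}{\alpha}.
\]
Let $\cG_t^{(m)}(A)=\E[U_t^{\otimes m}A(U_t^*)^{\otimes m}]$ be the $m$-copy
twirl, and let $\cG_H^{(m)}$ be the same average under Haar measure. The norm
$\|\cdot\|_{2\to2}$ is induced by the Hilbert--Schmidt norm, and
$\|\cdot\|_\diamond$ is the diamond norm.

\begin{theorem}[Mixing of all moments]\label{thm:moments}
For all $m,t\ge1$,
\begin{equation}\label{eq:main}
 \|\cG_t^{(m)}-\cG_H^{(m)}\|_{2\to2}\le2\exp(-t/L_m^C).
\end{equation}
Consequently $\|\cG_t^{(m)}-\cG_H^{(m)}\|_\diamond\le\varepsilon$ once
$t\ge L_m^C(m\log N+\log(2/\varepsilon))$. Conversely, a diamond distance of at
most $1$ requires $nt\ge\log_2\binom{N+m-1}{m}-1$.
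\end{theorem}

We next turn to hypersensitivity. Fix a unit vector $\psi$ and let
$\psi_t=U_t\psi$. A \emph{record} is any finite-valued random variable $Y$
defined jointly with the history $(\sigma^1,\dots,\sigma^t)$. Write
$\mathcal I(Y)$ for its mutual information with the history, in nats. An
observer who knows $Y$ assigns the state $\rho_Y=\E[\psi_t\psi_t^*\mid Y]$. The
mean amount by which its entropy falls short of the maximum is
\[
 \Delta(Y)=\log N+\E\Tr(\rho_Y\log\rho_Y).
\]

\begin{theorem}[Hypersensitivity to perturbation]\label{thm:hyper}
For every $\psi$, every $t\ge1$ and every record $Y$,
\begin{equation}\label{eq:hyper}
 \mathcal I(Y)+1\ \ge\ \frac{\min(t,N)}{L^C}\,\Delta(Y).
\end{equation}
Conversely, some record has $\Delta(Y)\ge\log N-1$ and
$\mathcal I(Y)\le\min\{nt\log2,\,2N\log(3N)\}$.
\end{theorem}

For fixed $n$ and $\alpha$, the entropy of the averaged state thus saturates at
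$\log N$ in polylogarithmic time. The cost of lowering it by even one nat
continues to grow linearly, up to logarithmic factors, until the Heisenberg
time $N$. Removing one nat is nearly as expensive as removing all of them.

For the full law we ignore global phases and use the metric
$d(U,U')=\min_\theta N^{-1/2}\|U-e^{i\theta}U'\|_{\HS}\le\sqrt2$. Let $w_t$ be
the order-one Wasserstein distance, in this metric, between the law of $U_t$
and Haar measure.

\begin{theorem}[Full-law mixing]\label{thm:full}
For fixed $\varepsilon>0$, one has $w_t\le\varepsilon$ once
$t\ge C_\varepsilon N^2L^C$. If $nt=o(N^2)$, then $w_t\to\sqrt2$.
\end{theorem}

For fixed $n$ and $\alpha$, and up to powers of $\log N$, we obtain the
hierarchy
\[
\begin{array}{c|c}
\text{notion of randomization}&\text{time scale}\\ \hline
\text{maximal entropy, and designs of fixed order}&1\\
\text{approximate $m$-design, $m\le N$}&m\\
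\text{saturation of the information cost}&N\\
\text{full law in Wasserstein distance}&N^2.
\end{array}
\]
In the first line we prove a polylogarithmic time, and not the bound
$O(\log N)$ that is known for strong noise.

\subsection{Proof mechanisms and organization}

If a vector in some representation decays slowly, it is almost fixed by the
kick at every time along its unperturbed orbit. We show that such a vector is
almost invariant under all of $\U(N)$.

For one copy, the vector is a matrix $A$. An exact identity for $B$ shows that
the momentum distribution of $A^*A$ evolves by the transfer operator of the
doubling map, with errors that add from step to step and are not amplified.
This distribution is therefore flat, by a finite-time mechanism like that of
the dyadic chain in \cite{Sep}. Flatness keeps $A$ away from the momentum
discontinuities, and a wave-packet argument then keeps it away from the
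position discontinuities. It follows that $A$ is a slowly varying classical
observable at all times, which classical mixing forbids.

For two copies, the first result lets us disregard errors that are small in
mean square. The kicks then act separately on the middle binary digits of
position and of momentum. Carries in binary addition make these operations
universal on two adjacent digits. As for local random circuits \cite{BHH}, only
two pairings of the copies survive, and the one-copy result applies to each.

For higher moments we use the quadratic Casimir operator, an idea due in this
setting to Haah, Liu and Tan \cite{HLT}, together with a fourth-moment bound.
A discrete kick can resonate in a high representation. We avoid this by making
it smaller through group commutators, as in the Solovay--Kitaev construction
\cite{DN}. Freeness keeps the kurtosis of the commutators under control.

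Section~\ref{sec:exact} collects the identities for $B$.
Sections~\ref{sec:one}, \ref{sec:two} and \ref{sec:higher} treat the first,
second and higher moments. Section~\ref{sec:cons} proves
Theorems~\ref{thm:hyper} and \ref{thm:full}, and the last section discusses
what remains open.

\section{Exact identities and almost fixed vectors}\label{sec:exact}

We write $\tr=N^{-1}\Tr$ and $\|A\|_r=(\tr|A|^r)^{1/r}$. The symbols $\|A\|$,
$\|A\|_{\HS}$ and $\|A\|_{\mathrm{tr}}$ denote the operator norm and the
unnormalized Hilbert--Schmidt and trace norms.

\subsection{Position and momentum}

Let $e_x$ be the position basis and $u_y=F^*e_y$ the momentum basis, with
indices read modulo $N$. Set
\[
 q=\diag(x/N),\qquad p=F^*qF,\qquad V=e^{2\pi iq},\qquad S=e^{2\pi ip},
\]
so that $Vu_y=u_{y+1}$ and $Se_x=e_{x-1}$. Let $P_0,P_1$ project onto the sites
$x<M$ and $x\ge M$, and put $Z=P_0-P_1$. We call $0$ and $M$ the \emph{cuts},
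in either basis. The definition of $B$ reads
\begin{equation}\label{eq:basic}
 (FB\psi)(hM+y)=\sqrt2\,(FP_h\psi)(2y),\qquad h\in\{0,1\},\quad 0\le y<M.
\end{equation}

The map $A^\sharp=(FAF^*)^{\mathsf T}$ reverses products and preserves adjoints
and all the norms above. Since $F_N$ and $F_M$ are symmetric, it fixes $B$ and
exchanges $q$ with $p$. It therefore reverses time:
$(B^sAB^{-s})^\sharp=B^{-s}A^\sharp B^s$.

\begin{lemma}[Intertwining]\label{lem:exact}
For $0\le y<M$,
\[
 B^*u_{hM+y}=\sqrt2\,P_hu_{2y},\qquad B(e_y+e_{y+M})=\sqrt2\,e_{2y},
 \qquad BZB^*=Z^\sharp .
\]
For $|j|\le M$, the nonzero rows and columns of $BV^{2j}B^*-V^j$ in the momentum
basis lie within distance $|j|$ of the cuts. The same holds for
$B^*S^{2j}B-S^j$ in the position basis.
\end{lemma}

\begin{proof}
The first two identities follow from \eqref{eq:basic}. The third holds because
$Z$ commutes with $F_M\oplus F_M$. By the first identity, $BV^2B^*$ shifts each
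half of the momentum basis cyclically by one, while $V$ shifts the whole basis.
Their $j$th powers differ only near the cuts. Applying $\sharp$ gives the
statement for $S$.
\end{proof}

\subsection{Binary digits}

Let $Z_i$ and $X_i$ be the Pauli sign and flip operators on the $i$th binary
digit of $x/N$. Thus $Z_1=Z$, and
\begin{equation}\label{eq:digits}
 V^l=\prod_{i=1}^k\exp\bigl(\pi\mathrm i\,l\,2^{-i}(I-Z_i)\bigr).
\end{equation}
The same formula holds for $S^l$ with $Z_i^\sharp$ in place of $Z_i$. With
$w_i=N/2^i$, the operator that raises digit $i$ is $R_i=S^{-w_i}(I+Z_i)/2$, and
$X_i=R_i+R_i^*$. Put $Z(t)=B^{-t}ZB^t$. The next lemma is a mean-square Egorov
estimate of the kind proved in \cite{DNW}.

\begin{lemma}[Digit shift]\label{lem:egorov}
One has $\|B^*qB-(2q-P_1)\|_2\le CN^{-1/4}$. For $1\le i\le k-2$,
\begin{gather*}
 \|B^*Z_iB-Z_{i+1}\|_2+\|Z_i-Z(i-1)\|_2+\|Z_i^\sharp-Z(-i)\|_2
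 \le C(2^i/N)^{1/4},\\
 \|B^*X_iB-X_{i+1}\|_2\le C(2^i/N)^{1/4}+C2^{-i/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\varphi(e^{2\pi i\theta})$, $0\le\theta<1$, be either the sawtooth
$\theta$ or the square wave equal to $1$ for $\theta<1/2$ and $-1$ otherwise.
Its Fej\'er mean $\varphi_\ell$ of degree $\ell$ satisfies $|\varphi_\ell|\le1$
and $|\varphi-\varphi_\ell|\le C/(1+\ell\Theta)$, where $\Theta$ is the distance
from $\theta$ to the jumps. Hence
\begin{equation}\label{eq:fejer}
 \frac1R\sum_{z^R=1}|\varphi(z)-\varphi_\ell(z)|^2\le\frac C\ell
 \qquad(R\ge\ell).
\end{equation}
Let $j\le N/4$ be a power of two and $\ell=\lfloor(N/j)^{1/2}\rfloor$. By
Lemma~\ref{lem:exact}, $B^*\varphi_\ell(V^j)B-\varphi_\ell(V^{2j})$ has rank at
most $C\ell j$, and its norm is at most $2$. With \eqref{eq:fejer} this gives
\[
 \|B^*\varphi(V^j)B-\varphi(V^{2j})\|_2\le C(j/N)^{1/4}.
\]
The sawtooth with $j=1$ gives the first claim, and the square wave with
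$j=2^{i-1}$ bounds $B^*Z_iB-Z_{i+1}$. A geometric sum bounds $Z_i-Z(i-1)$, and
$Z(i-1)^\sharp=Z(-i)$. Finally, Lemma~\ref{lem:exact} gives
$\|B^*S^{-w_i}B-S^{-w_{i+1}}\|_2\le C2^{-i/2}$, which handles $R_i$ and $X_i$.
\end{proof}

\subsection{Almost fixed vectors}

For a finite-dimensional unitary representation $\pi$ of $\U(N)$, define $J$ by
$\pi(e^{iH})=e^{iJ(H)}$ and extend it complex-linearly. Put
$\cK=\E\pi(D_\sigma B)$, so that $\E\pi(U_t)=\cK^t$. The $m$-copy twirl
corresponds to $\pi_m(U)=U^{\otimes m}\otimes\overline U^{\otimes m}$. Let
$\cW_\tau$ be the set of products $U^{-1}U'$, where $U,U'$ are possible values
of $U_\tau$. It is closed under inversion.

\begin{lemma}\label{lem:stable}
Let $f$ be a unit vector with $\|\cK^\tau f\|^2\ge1-\eta^2$. Then
\begin{equation}\label{eq:stable}
 \|\pi(W)f-f\|\le2n\tau\eta\qquad(W\in\cW_\tau).
\end{equation}
If $\pi=\pi_2$, then also, for $1\le s\le\tau$,
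\[
 \|J(q)\pi(B)^sf\|+\|J(qP_1)\pi(B)^sf\|\le Cn(\tau+\alpha^{-1})\eta .
\]
\end{lemma}

\begin{proof}
Let $J_c$ be the image under $J$ of $q$ restricted to cell $c$, and put
$\theta=2\pi\alpha$. The $J_c$ commute, so
$\overline D:=\E\pi(D_\sigma)=\prod_c\cos(\theta J_c)$. The vector
$h_s=\pi(B)\cK^{s-1}f$ satisfies $\|h_s\|^2-\|\overline Dh_s\|^2\le\eta^2$.
Hence $\|\sin(\theta J_c)h_s\|\le\eta$ for each $c$, and
$\|\pi(D_\sigma)h_s-\overline Dh_s\|\le n\eta$ for every $\sigma$. By
telescoping, $\|\pi(U)f-\cK^\tau f\|\le n\tau\eta$ for every value $U$ of
$U_\tau$. This proves \eqref{eq:stable}.

For $\pi_2$ we have $\theta\|J_c\|\le1$. Thus $\|J_ch_s\|\le2\eta/\theta$ and
$0\le\overline D\le I$. The latter gives $\|\overline Dh_s-h_s\|\le\eta$, so
$\|h_s-\pi(B)^sf\|\le\tau\eta$. Now sum over all cells, and over the cells in
the right half.
\end{proof}

\section{The first moment}\label{sec:one}

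Our goal is a Poincar\'e inequality along the orbit $A_s=B^sAB^{-s}$ of an
arbitrary matrix. All norms of commutators in this section are
Hilbert--Schmidt norms.

\begin{proposition}[One-copy inequality]\label{prop:one}
For every $N\times N$ matrix $A$,
\[
 \sum_{|s|\le10k}\bigl(\|[A_s,q]\|^2+\|[A_s,qP_1]\|^2\bigr)
 \ge k^{-C}\|A-(\tr A)I\|_{\HS}^2 .
\]
\end{proposition}

Both sides split over the Hermitian and anti-Hermitian parts of $A$. So let $A$
be Hermitian and traceless, with $\|A\|_{\HS}=1$, and suppose that
\begin{equation}\label{eq:delta}
 \|[A_s,q]\|+\|[A_s,qP_1]\|\le\delta\qquad(|s|\le10k).
\end{equation}
Put $\epsilon=\delta+N^{-1}$. We call a quantity \emph{negligible} if it is at
most $k^C\epsilon^c$. It suffices to show that the number $1$ is negligible,
since this forces $\delta\ge k^{-C}$ for large $N$. We may assume that
$\epsilon$ is smaller than any given absolute constant.

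Commutators with diagonal matrices can be compared entry by entry. The function
$V$ is Lipschitz in $q$, and $qP_1$ differs by at least $1/2$ between the two
halves. With $BZB^*=Z^\sharp$, this gives
\begin{equation}\label{eq:VZ}
 \|[A_s,V]\|+\|[A_s,Z]\|+\|[A_{s+1},Z^\sharp]\|\le C\delta .
\end{equation}
The matrix $A_s^2$ is positive with trace one. Denote its momentum and position
distributions by
\[
 \mu_s(y)=\|A_su_y\|^2,\qquad \nu_s(x)=\|A_se_x\|^2 .
\]
If the nonzero rows and columns of $E$ lie in a set $\Gamma$ of momenta, then
\begin{equation}\label{eq:window}
 \|[A_s,E]\|\le2\|E\|\,\mu_s(\Gamma)^{1/2}.
\end{equation}
Likewise $\|A_s\psi\|\le\mu_s(\Gamma)^{1/2}\|\psi\|$ if $\psi$ has momentum
support in $\Gamma$. The same bounds hold in position, with $\nu_s$.

\subsection{The momentum distribution is flat}

\begin{lemma}[Flatness]\label{lem:flat}
Suppose that $\|[A_t,V]\|+\|[A_t,Z]\|\le\delta'$ for $s\le t\le s+k$. Then
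$\sum_y|\mu_s(y)-N^{-1}|\le Ck\delta'$.
\end{lemma}

\begin{proof}
Put $\rho=A_t^2$. For a unitary $W$ we have
$\|\rho-W\rho W^*\|_{\mathrm{tr}}\le2\|[A_t,W]\|$. By Lemma~\ref{lem:exact},
\[
 \mu_{t+1}(y)+\mu_{t+1}(y+M)
 =2\sum_h\langle u_{2y},P_h\rho P_hu_{2y}\rangle
 =\langle u_{2y},(\rho+Z\rho Z)u_{2y}\rangle .
\]
The right side is $2\mu_t(2y)$, up to an error of $\ell^1$ norm $C\delta'$.
Since $Vu_{2y}=u_{2y+1}$, also $\mu_t(2y+1)=\mu_t(2y)$ up to such an error.
Therefore $\|\mu_t-\mathcal L\mu_{t+1}\|_{\ell^1}\le C\delta'$, where
\[
 (\mathcal L\mu)(y)=\tfrac12\{\mu(\lfloor y/2\rfloor)+\mu(\lfloor y/2\rfloor+M)\}.
\]
The Markov operator $\mathcal L$ discards the leading binary digit and appends
a fair one. It is an $\ell^1$ contraction, and $\mathcal L^k$ sends every law
to the uniform law.
\end{proof}

By \eqref{eq:VZ}, we thus have $\mu_s(\Gamma)\le|\Gamma|/N+Ck\delta$ for every
$\Gamma$ and $|s|\le9k$.

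\subsection{The position cuts carry little weight}

Flatness in momentum does not by itself exclude concentration at a single
site. Put $\lambda=\epsilon^{-1/20}$, so that $\lambda\le N^{1/20}$ and
$\delta\le\lambda^{-20}$.

\begin{lemma}\label{lem:cuts}
If $|s|\le8k$ and $x$ is within $\lambda/2$ of a cut, then
$\nu_s(x)\le Ck^4/\lambda$.
\end{lemma}

\begin{proof}
We first treat sites at a moderate distance from $0$, and then work inward.

\step{Step 1: a wave packet.}
We claim that
\begin{equation}\label{eq:packet}
 \nu_s(a)\le Ck^2\lambda^{-6}\qquad(\lambda^4\le|a|\le2\lambda^5).
\end{equation}
Let $\omega=\lambda^{-3}$. Choose a smooth $0\le\chi\le1$ supported in
$[\omega,1-\omega]$, equal to one on $[2\omega,1-2\omega]$, and with
$\int|\chi^{(5)}|\le C\omega^{-4}$. The vector $(1-\chi(p))e_a$ has squared
norm at most $C\omega$ and occupies at most $C\omega N$ momenta. By flatness,
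its image under $A_s$ has norm at most $Ck\omega$.

For the rest of $e_a$, suppose first that $a>0$, and define $\psi_j$ by
\[
 (F\psi_j)(y)=(2^j/N)^{1/2}\,\chi(2^jy/N)\,e^{-2\pi i2^jay/N},\qquad0\le y<N.
\]
Then $\psi_0=\chi(p)e_a$. With
$\check\chi(\xi)=\int\chi(\theta)e^{2\pi i\xi\theta}d\theta$, Poisson summation
gives
\[
 \psi_j(x)=2^{-j/2}\sum_{l\in\mathbb Z}\check\chi\bigl(2^{-j}(x+lN)-a\bigr),
 \qquad|\check\chi(\xi)|\le C\omega^{-4}|\xi|^{-5}.
\]
If $2^ja\le N/4$ and $x\ge M$, every argument of $\check\chi$ has modulus at
least $a$. Hence $\|P_1\psi_j\|^2\le C\omega^{-8}a^{-9}\le C\lambda^{-8}$. Now
$(F\psi_{j+1})(y)$ equals $\sqrt2(F\psi_j)(2y)$ for $y<M$ and vanishes
otherwise. So \eqref{eq:basic} gives
\[
 \|B\psi_j-\psi_{j+1}\|\le3\|P_1\psi_j\|\le C\lambda^{-4}.
\]
Take $j$ with $\lambda^6\le2^j<2\lambda^6$. The vector $\psi_j$ occupies at most
$N\lambda^{-6}$ momenta, and therefore
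\[
 \|A_s\psi_0\|=\|A_{s+j}B^j\psi_0\|
 \le\|A_{s+j}\psi_j\|+Ck\lambda^{-4}\le Ck\lambda^{-3}.
\]
For $a<0$, replace $\chi(2^jy/N)$ by $\chi(1-2^j(N-y)/N)$ and exchange the
roles of the two halves. This proves \eqref{eq:packet}.

\step{Step 2: nonzero sites.}
By \eqref{eq:VZ}, $|\langle e_y,A_s^2e_{y+M}\rangle|\le C\delta$. The second
identity of Lemma~\ref{lem:exact} then gives
$2\nu_{s+1}(2y)=\nu_s(y)+\nu_s(y+M)+O(\delta)$. In particular,
\begin{equation}\label{eq:double}
 \nu_s(x)\le2\nu_{s+1}(2x)+C\delta\qquad\text{for every site }x.
\end{equation}
Iterate this $j$ times, where $\lambda^4\le2^j<2\lambda^4$, and apply
\eqref{eq:packet}. We obtain $\nu_s(a)\le Ck^2\lambda^{-2}$ for
$1\le|a|\le\lambda$.

\step{Step 3: the cuts.}
A geometric sum shows that $Z^\sharp e_0=\sum_a c_ae_a$, where $a$ runs over the
odd integers with $|a|<M$ and $|c_a|\le1/|a|$. Since $\|A_s\|\le1$,
\[
 \|A_se_0\|\le\|A_sZ^\sharp e_0\|+C\delta
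 \le\sum_{1\le|a|\le\lambda}\frac{Ck}{|a|\lambda}+C\lambda^{-1/2}
 \le Ck^2\lambda^{-1/2}.
\]
One more use of \eqref{eq:double} covers the sites near $M$. The whole argument
advances time by at most $k$ steps.
\end{proof}

\subsection{Reduction to a classical observable}

\begin{lemma}\label{lem:p}
For $|s|\le7k$, the norm $\|[A_s,p]\|$ is negligible.
\end{lemma}

\begin{proof}
Let $\varphi$ be the sawtooth, and put $\widetilde S=B^*S^2B$. We have
$p=\varphi(S)=\frac12\varphi(S^2)+\frac12P_1^\sharp$. By \eqref{eq:VZ},
\[
 \|[A_{s+1},p]\|\le\tfrac12\|[A_s,\varphi(\widetilde S)]\|+C\delta .
\]
We compare $\varphi(\widetilde S)$ with $\varphi(S)$ through the Fej\'er mean of
degree $\ell=\lfloor\lambda^{1/2}\rfloor$. By flatness and \eqref{eq:fejer},
the quantities
\[
 \|(\varphi-\varphi_\ell)(S)A_s\|_{\HS}^2,\qquad
 \|(\varphi-\varphi_\ell)(\widetilde S)A_s\|_{\HS}^2
 =\|(\varphi-\varphi_\ell)(S^2)A_{s+1}\|_{\HS}^2
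\]
are at most $C/\ell+Ck\delta$. The rows and columns of
$\varphi_\ell(\widetilde S)-\varphi_\ell(S)$ lie within $\ell$ of the position
cuts. By Lemma~\ref{lem:cuts}, these sites have total weight at most
$Ck^4\lambda^{-1/2}$. Hence
\[
 \|[A_{s+1},p]\|\le\tfrac12\|[A_s,p]\|+Ck^2\lambda^{-1/4}.
\]
Iterating $k$ times proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
We now know that $[A_s,S]$ and $[A_s,Z^\sharp]$ are negligible. Apply
Lemma~\ref{lem:flat} to $A^\sharp$. It shows that $\nu_s$ is also at negligible
$\ell^1$ distance from the uniform law, for $|s|\le6k$.

Lemma~\ref{lem:exact} and \eqref{eq:window} give
\[
 \|[A_s,V^{2j}]\|\le\|[A_{s+1},V^j]\|+C(j/N+k\delta)^{1/2}.
\]
The dual inequality bounds $\|[A_{s+1},S^{2j}]\|$ in terms of
$\|[A_s,S^j]\|$. Put $\Lambda=N^{1/100}$. By iteration and binary expansion,
$[A_s,V^j]$ and $[A_s,S^j]$ are negligible for all $0\le j\le N/\Lambda$ and
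$|s|\le k$.

Expand $A_s$ in the orthogonal basis $V^aS^b$, $-M<a,b\le M$. Conjugation by
$V^j$ multiplies $V^aS^b$ by $e^{-2\pi ijb/N}$. If $|b|\ge2\Lambda$, the average
of this phase over $0\le j<\lfloor N/\Lambda\rfloor$ has modulus at most $1/2$.
Conjugation by $S^j$ detects $a$ in the same way. Thus $A_s$ is at negligible
distance from
\[
 \mathcal V=\operatorname{span}\{V^aS^b:\ |a|,|b|\le2\Lambda,\ (a,b)\ne(0,0)\}.
\]

It remains to use classical mixing. Let $r=\lfloor k/8\rfloor$, and let $W,W'$
be two of the basis elements of $\mathcal V$. In \eqref{eq:digits} and its
analogue for $S$, discard the digits beyond $r$. This costs at most
$C\Lambda2^{-r}$ in operator norm. By Lemma~\ref{lem:egorov}, $W$ is then
approximated by a product of unitary functions of the individual operators
$Z(t)$, $-r\le t<r$. Conjugating and applying that lemma again, we find
diagonal unitaries $G,G'$ with
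\[
 \|B^{-r}WB^r-G\|_2+\|B^{-3r}W'B^{3r}-G'\|_2\le CN^{-1/10}.
\]
Here $G$ depends only on digits $1,\dots,2r$, and $G'$ only on digits
$2r+1,\dots,4r$. Hence $\tr(G'^*G)=\tr G'^*\tr G$. Since $\tr W=0$,
\[
 |\tr(W'^*B^{2r}WB^{-2r})|\le CN^{-1/10}.
\]
The dimension of $\mathcal V$ is at most $CN^{1/50}$. So the compression of
$A\mapsto B^{2r}AB^{-2r}$ to $\mathcal V$ has norm at most $CN^{-2/25}$.
Therefore $1=\Tr(A_{2r}B^{2r}A_0B^{-2r})$ is negligible.
\end{proof}

\section{The second moment}\label{sec:two}

We now take $\pi=\pi_2$. Label its four tensor factors $1,2,1',2'$. For a
matrix $E$, let $E^{[i]}$ act as $E$ on an unprimed factor $i$ and as
$E^{\mathsf T}$ on a primed one. Then
$J(E)=E^{[1]}+E^{[2]}-E^{[1']}-E^{[2']}$.

\begin{proposition}[Two-copy inequality]\label{prop:two}
Let $f$ be a unit vector orthogonal to the $\U(N)$-invariant vectors, and put
$f_s=\pi(B)^sf$. Then
\[ \delta:=\max_{|s|\le20k}\bigl(\|J(q)f_s\|+\|J(qP_1)f_s\|\bigr)\ge k^{-C}.
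\]
\end{proposition}

\begin{proof}
We use the word negligible as before, with this $\delta$. It suffices to show
that $f$ is at negligible distance from the invariant vectors.

\step{Step 1: mean-square errors are harmless.}
Let $\rho_s=B^s\rho B^{-s}$ be the reduced density matrix of $f_s$ on factor
$1$. For $H\in\{q,qP_1\}$ we have
$\|\rho_s-e^{iH}\rho_se^{-iH}\|_{\mathrm{tr}}\le2\delta$. The Powers--St\o rmer
inequality \cite{PS} states that
$\|\sqrt\rho-\sqrt{\rho'}\|_{\HS}^2\le\|\rho-\rho'\|_{\mathrm{tr}}$. Since
$0\le H\le I$, it gives $\|[\sqrt{\rho_s},H]\|_{\HS}\le C\sqrt\delta$. By
Proposition~\ref{prop:one}, $\sqrt\rho$ is at negligible distance from the
scalars. So $\|\rho-I/N\|_{\mathrm{tr}}$ is negligible. The other factors are
treated in the same way. Consequently, for all $s$ and $i$,
\begin{equation}\label{eq:robust}
 \|E^{[i]}f_s\|\le\|E\|_2+k^C\epsilon^c\|E\|.
\end{equation}

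\step{Step 2: universality on two digits.}
Call a matrix $H$ of bounded norm \emph{invisible} if $\|J(H)f_s\|$ is
negligible for all $|s|\le15k$. Averages, bounded linear combinations and Lie
brackets of invisible matrices are invisible. By \eqref{eq:robust}, so is any
bounded matrix within $N^{-c}$ of an invisible one in $\|\cdot\|_2$.

The matrices $B^{-t}qB^t$ are invisible for $|t|\le k$. By
Lemma~\ref{lem:egorov}, $Z$ is close to $I-4q+2B^*qB$, and hence $Z_i$ and
$Z_i^\sharp$ are invisible for $i\le3k/4$. Now let $|l|\le4\sqrt N$. In
\eqref{eq:digits}, reduce the angles modulo $2\pi$ and discard the digits beyond
$3k/4$, at a cost $CN^{-1/4}$ in operator norm. It follows that
$\pi(V^l)f_s-f_s$ is negligible, and likewise $\pi(S^l)f_s-f_s$. Conjugation by
$V^l$ or $S^l$ therefore preserves invisibility.

Put $j=\lfloor k/2\rfloor$, let $i\in\{j,j+1\}$, and write $w=w_i$. The matrix
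$Z^\sharp_{k-i+1}$ is the square wave evaluated at $S^w$. It equals
$\sum_{r\bmod2^i}c_rS^{rw}$ with $|c_{\pm1}|\ge2/\pi$. Thus
\[
 S^{\pm w}=\frac1{c_{\pm1}2^i}\sum_{l=0}^{2^i-1}
 e^{\pm2\pi\mathrm i\,l/2^i}\,V^lZ^\sharp_{k-i+1}V^{-l}
\]
is invisible. Since $S^w$ anticommutes with $Z_i$, so are
\[
 R_i=\tfrac12S^{-w}+\tfrac14[S^{-w},Z_i],\qquad
 R_i^*=\tfrac12S^w-\tfrac14[S^w,Z_i].
\]
Finally, addition of $w_{j+1}$ flips digit $j$ exactly when digit $j+1$ equals
one. Therefore
\[
 Z_jZ_{j+1}=S^{w_{j+1}}Z_jS^{-w_{j+1}}
\]
is invisible. A bounded number of brackets of these matrices span all traceless
matrices on digits $j,j+1$. All of these are invisible.

\step{Step 3: the two pairings are transported separately.}
On the four copies of one digit, let $\Omega$ be the product of maximally
entangled vectors on the pairs $(1,1')$ and $(2,2')$. Let $\Omega'$ be the
corresponding vector for $(1,2')$ and $(2,1')$. These two vectors are linearly
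independent. On the four copies of digits $j,j+1$, the vectors annihilated by
$\mathfrak{sl}_4$ are spanned by $\Omega\otimes\Omega$ and
$\Omega'\otimes\Omega'$. That space of four copies has fixed dimension, so
Step~2 gives
\begin{equation}\label{eq:pairings}
 f_s=\Omega\otimes\Omega\otimes g_s+\Omega'\otimes\Omega'\otimes g_s'
 +\text{negligible},
\end{equation}
where $g_s,g_s'$ are vectors on the other digits.

Define $T$ on $(\C^2)^{\otimes4}$ by $T\Omega=\Omega$ and $T\Omega'=0$, with
$T=0$ on the orthogonal complement of these two vectors. Let $T_i$ be $T$ acting
on digit $i$, and set $h_s=T_jf_s$. By \eqref{eq:pairings}, $T_{j+1}f_s-h_s$ is
negligible. The operator $T$ is a fixed combination of tensor products of Pauli
matrices. Replacing one factor at a time, Lemma~\ref{lem:egorov} and
\eqref{eq:robust} show that $\pi(B)^*T_j\pi(B)f_s-T_{j+1}f_s$ is negligible.
Hence $h_{s+1}-\pi(B)h_s$ is negligible, and so is $h_s-\pi(B)^sh_0$ for
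$|s|\le12k$. The same expansion of $T$ shows that \eqref{eq:robust} holds for
$h_s$, up to a constant.

\step{Step 4: each pair is trivial.}
Identify the factors $(1,1')$ with matrices. Then
$J'(H)=H^{[1]}-H^{[1']}$ is the commutator with $H$. By the definition of $T$,
we have $J'(Z_j)h_s=0$. For $i\le j$, Lemma~\ref{lem:egorov} approximates $Z_i$
by $B^{j-i}Z_jB^{i-j}$. Step~3 now shows that $J'(Z_i)h_s$ is negligible for
$|s|\le10k$.

We have $q=\sum_i2^{-i}(I-Z_i)/2$, and the digits beyond $j$ contribute at most
$2^{-j}$. Since $J'$ obeys the Leibniz rule, both $J'(q)h_s$ and $J'(qP_1)h_s$
are negligible. Proposition~\ref{prop:one} is an inequality between quadratic
forms, so it remains true with the factors $(2,2')$ as spectators. It shows
that $h_0$ is, up to a negligible error, the identity matrix on $(1,1')$
tensored with a vector on $(2,2')$. The same argument applies to $(2,2')$. Thus
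$h_0$ is at negligible distance from an invariant vector.

Exchanging $\Omega$ and $\Omega'$ gives the same conclusion for the second term
of \eqref{eq:pairings}, and hence for $f$.
\end{proof}

Combine this proposition with Lemma~\ref{lem:stable}, taking $\tau=41k$ and
moving the origin of time to the middle of the block. On the complement of the
invariant vectors of $\pi_2$, we obtain $\|\cK^{41k}\|\le1-L^{-C}$. This proves
\eqref{eq:main} for $m\le2$.

\section{Higher moments}\label{sec:higher}

Let $\pi$ be a nontrivial irreducible component of $\pi_m$, and put
$K=\log_2(mN)$. If $(H_a)$ is a Hilbert--Schmidt orthonormal basis of the
traceless Hermitian matrices, the Casimir operator is scalar:
\[
 \sum_aJ(H_a)^2=Nv\,I .
\]
In terms of the highest weight $(l_i)$, one has
$Nv=\sum_il_i^2+\sum_{i<j}(l_i-l_j)$. Here $\sum l_i=0$ and
$\sum|l_i|\le2m$, so $2\le v\le6m^2$. For a matrix $H$, write $H_W=WHW^*$ and
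$H^\circ=H-(\tr H)I$.

\subsection{Two Haar moments}

\begin{lemma}\label{lem:haar}
If $H$ is traceless Hermitian and $W$ is Haar distributed, then
\[
 \E J(H_W)^2\ge v\|H\|_2^2\,I,\qquad \E J(H_W)^4\le Cv^2\|H\|_4^4\,I .
\]
\end{lemma}

\begin{proof}
The coordinates of $H_W$ in the basis $(H_a)$ have covariance
$\|H\|_{\HS}^2(N^2-1)^{-1}\delta_{ab}$. This gives the first bound.

By Schur's lemma, the fourth moment is the scalar
$\Phi(H)=\Tr J(H)^4/\dim\pi$. The function $\Phi$ is convex and invariant under
conjugation. Let $G=N^{-1/2}\sum_ag_aH_a$, with independent standard Gaussians
$g_a$. Wick's formula and Cauchy--Schwarz give $\E\Phi(G)\le3v^2$. Take the
expected ordered spectrum of $G$, and average it over permutations of each
half. The result is $aZ$, where $a\to8/(3\pi)$ by Wigner's theorem. By
convexity, $\Phi(Z)\le Cv^2$.

Let $\beta$ be a weight of $\pi$, chosen uniformly with multiplicity, so that
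$\Phi(\diag h)=\E\langle\beta,h\rangle^4$. The law of the differences
$d_i=\beta_{2i-1}-\beta_{2i}$, $1\le i\le M$, is invariant under permutations
and sign changes. Therefore
\[
 \E\Bigl(\sum d_i^2\Bigr)^2\le\E\Bigl(\sum d_i\Bigr)^4=\Phi(Z).
\]
Now let $h$ be the spectrum of $H$. For a perfect matching $x\leftrightarrow x'$
of the coordinates, put $\widetilde h_x=h_x-h_{x'}$. The mean of $\widetilde h$
over all matchings is $Nh/(N-1)$, so by convexity it suffices to bound
$\Phi(\diag\widetilde h)$. If $b_1,\dots,b_M$ are the differences of $h$ across
the pairs, this quantity equals
\[
 \E\Bigl(\sum b_id_i\Bigr)^4
 \le3\,\E\Bigl[\sum d_i^2\sum b_i^4d_i^2\Bigr]
 \le48\,\|H\|_4^4\,\E\Bigl(\sum d_i^2\Bigr)^2 .\qedhere
\]
\end{proof}

We shall apply these bounds to $W=U^{-1}U'$, where $U,U'$ are independent
copies of $U_\tau$. This matrix takes values in $\cW_\tau$, and its twirls are
at least as close to Haar as those of $U_\tau$. Suppose that its $r$-copy twirl
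is within $N^{-20}$ of Haar in $\|\cdot\|_{2\to2}$, where $r\in\{2,4\}$. Expand
$H_W$ in the basis $(H_a)$ and use $\|J(H_a)\|^2\le Nv$. We find that
$\E J(H_W)^r$ differs from its Haar value by at most
\begin{equation}\label{eq:transfer}
 N^{2r}\cdot N^{-20}\|H\|_{\HS}^r\cdot(Nv)^{r/2}\le N^{-8}v^{r/2}\|H\|_2^r .
\end{equation}
By Section~\ref{sec:two}, the hypothesis holds for $r=2$ with some
$\tau\le L^C$.

The set $\cW_\tau$ contains $g_0=B^*e^{4\pi i\alpha q}B$, obtained by reversing
all signs in the first kick. Up to a phase, $g_0=e^{iH}$ with
$H=4\pi\alpha B^*q^\circ B$. If $m\le4$, then $\|J(H)\|\le1$. For a unit vector
$f$, Lemma~\ref{lem:haar} and \eqref{eq:transfer} then give
\[
 \E\|\pi(Wg_0W^*)f-f\|^2\ge\tfrac12\E\|J(H_W)f\|^2\ge c\alpha^2 .
\]
Comparison with \eqref{eq:stable} yields $\|\cK^\tau\|\le1-L^{-C}$. This proves
\eqref{eq:main} for $m\le4$. From now on we fix $\tau\le L^C$ so that
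\eqref{eq:transfer} holds for both $r=2$ and $r=4$.

\subsection{Making the kick smaller}

For large $v$, the operator $J(H)$ may have eigenvalues near nonzero multiples
of $2\pi$, and we need a smaller rotation. Define the \emph{size} and
\emph{kurtosis} of a nonscalar unitary $g$ by
\[
 |g|=\|g^\circ\|_2=(1-|\tr g|^2)^{1/2},\qquad
 \kappa(g)=\|g^\circ\|_4^4/|g|^4 .
\]
We have $c\alpha\le|g_0|\le C\alpha$ and $\kappa(g_0)\le C$.

\begin{lemma}[One commutator]\label{lem:comm}
Let $0<|g|,|g'|\le1/4$ and $\kappa=\kappa(g)+\kappa(g')$. For some
$W\in\cW_\tau$, the group commutator $\gamma$ of $g$ and $g'_W$ satisfies
\[
 \tfrac12|g||g'|\le|\gamma|\le C\sqrt\kappa\,|g||g'|,\qquad
 \kappa(\gamma)\le C\kappa .
\]
\end{lemma}

\begin{proof}
Put $a=g^\circ$, $b=g'^\circ$, $u=|g||g'|$ and $E=[a,b_W]$. Under Haar measure,
a traceless matrix $Q$ satisfies
\[
 \E\,Q_WAQ_W^*=\frac{\|Q\|_{\HS}^2}{N^2-1}\bigl((\Tr A)I-A/N\bigr).
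\]
Taking $Q=b$ gives $\E\|E\|_2^2\ge2u^2$. Taking $Q=(bb^*)^\circ$ gives
\[
 \E\|ab_W\|_4^4\le\|a\|_4^4\|b\|_2^4+2\|a\|_2^4\|b\|_4^4 .
\]
The same bound holds for $b_Wa$, so $\E\|E\|_4^4\le C\kappa u^4$. Both
expectations involve only the two-copy twirl. For our random $W$ they change by
$o(u^2)$ and $o(u^4)$, respectively. Hence some $W\in\cW_\tau$ satisfies
\[
 \|E\|_2^2-\frac{\|E\|_4^4}{C\kappa u^2}\ge u^2 .
\]
For this $W$ we have $\|E\|_2\ge u$ and $\|E\|_4^4\le C\kappa u^2\|E\|_2^2$.
It follows that $\|E\|_2^2\le C\kappa u^2$ and
$\|E\|_4^4\le C\kappa\|E\|_2^4$.

With $h=g'_W$, the identity $\gamma-I=Eg^{-1}h^{-1}$ is exact. Since
$\tr E=0$,
\[
 |\tr\gamma-1|\le\|E\|_2(|g|+|h|)\le\tfrac12\|E\|_2 .
\]
Thus $\frac12\|E\|_2\le|\gamma|\le\|E\|_2$, while
$\|\gamma^\circ\|_4\le2\|E\|_4$.
\end{proof}

\begin{lemma}[Rotations of prescribed size]\label{lem:small}
For every $\xi\in[(mN)^{-3},1]$, there is a product $g$ of at most $K^{C}$
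elements of $\cW_\tau$ with $\kappa(g)\le K^{C}$ and
$\xi L_m^{-C}\le|g|\le\xi$.
\end{lemma}

\begin{proof}
If $|g_0|\le\xi$, take $g=g_0$. Otherwise, define $g_{i+1}$ by applying
Lemma~\ref{lem:comm} to the pair $g_i,g_i$, and write $s_i=|g_i|$. For an
absolute $C_1$, the kurtosis and the word length of $g_i$ are at most
$C_1^{i+1}$, and
\[
 \tfrac12s_i^2\le s_{i+1}\le C_1^{i+1}s_i^2 .
\]
Thus $s_i\le(C_1^2s_0)^{2^i}\le2^{-2^i}$, provided that $\alpha_0$ is small.

Let $j=\lceil\log_2(8K)\rceil$. We shall start from $g_0$ and take at most $j$
further commutators with elements $g_i$, $i\le j$. Throughout any such
construction, kurtoses and word lengths are at most $C^j\le K^{C}$. Let
$\Gamma=K^C$ bound the factor $C\sqrt\kappa$ in Lemma~\ref{lem:comm}, and put
\[
 s=\xi/(4\Gamma^2+s_0^{-1}).
\]
Since $s_0>\xi$, we have $s\ge(mN)^{-8}$ for $N\ge N_0$.

Suppose that the current element has size $u\in(\xi,s_0]$. Choose the largest
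$i$ with $s_i\ge s/u$; it exists and is at most $j$. Then
$s_i\le(2s/u)^{1/2}$. The commutator with $g_i$ has a size $u'$ satisfying
\[
 u'\ge s/2,\qquad
 \frac{u'}{2\Gamma^2s}\le\Bigl(\frac u{2\Gamma^2s}\Bigr)^{1/2}.
\]
In particular $u'\le u$. After at most $j$ steps the size lies in $[s/2,\xi]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}

Let $K^{C_2}$ be the kurtosis bound in Lemma~\ref{lem:small}. Apply that lemma
with $\xi^2=c_0/(vK^{C_2})$, where $c_0$ is a small absolute constant. Write
$g=e^{i\phi}e^{iH}$, with $\phi=\arg\tr g$ and $\|H\|\le\pi$. Then
\[
 \|H^\circ\|_2\ge|g|,\qquad
 \|H^\circ\|_4\le C\|g-e^{i\phi}I\|_4\le C\|g^\circ\|_4 ,
\]
where we used $1-|\tr g|\le|g|^2$. Scalars act trivially in $\pi$, and
$2-2\cos x\ge x^2-x^4/12$ for all real $x$. For every unit vector $f$,
Lemma~\ref{lem:haar} and \eqref{eq:transfer} therefore give
\[
 \E\|\pi(WgW^*)f-f\|^2
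 \ge\tfrac12v|g|^2-Cv^2K^{C_2}|g|^4\ge\tfrac14v|g|^2\ge L_m^{-C}.
\]
On the other hand, $WgW^*$ is a product of at most $K^C+2$ elements of
$\cW_\tau$. If $\|\cK^\tau f\|^2\ge1-\eta^2$, then \eqref{eq:stable} bounds the
left side by $(2n\tau(K^C+2)\eta)^2$. Hence $\eta\ge L_m^{-C}$, and
$\|\cK^\tau\|\le1-L_m^{-C}$ in every nontrivial component of $\pi_m$. Since
$\tau\le L^C$, iteration proves \eqref{eq:main}.

The diamond norm is at most $N^m$ times the norm in \eqref{eq:main}, which
gives the second assertion. For the converse, apply both twirls to
$(e_0e_0^*)^{\otimes m}$. Haar measure produces the maximally mixed state on the
symmetric subspace, of dimension $D=\binom{N+m-1}m$. The walk produces a state
of rank at most $2^{nt}$. Their distance in trace norm is at least
$2(1-2^{nt}/D)$. \qed

\section{Hypersensitivity and the full law}\label{sec:cons}

Both remaining theorems follow by testing against polynomials of high degree.
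The passage from designs to large-deviation bounds follows the idea of Low
\cite{Low}.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $m=\min(N,\lfloor t/L^{C_3}\rfloor)$. Since $\Delta(Y)\le\log N$, we may
assume that $m\ge1$. For $C_3$ large, the right side of \eqref{eq:main} is at
most $(3\sqrt N)^{-m}$.

\step{Step 1: a moment bound.}
Let $E$ be Hermitian with $\|E\|\le1/2$. The expectation of
$\langle\psi_t,(I+E)\psi_t\rangle^m$ differs from its Haar value by at most
$2^{-m}$, because $\|(I+E)^{\otimes m}\|_{\HS}\le(3\sqrt N/2)^m$. That Haar
value is at least $2^{-m}$. Let $g$ be a complex Gaussian vector with
covariance $I/N$. Its direction is uniform and independent of its norm, and
$\E\|g\|^2=1$. By $1+x\le e^x$ and Jensen's inequality,
\begin{align*}
 \E\bigl(1+\langle\psi_t,E\psi_t\rangle\bigr)^m
 &\le2\,\E e^{m\langle g,Eg\rangle}=2\det(I-mE/N)^{-1}\\
 &\le2\exp\bigl(m\tr E+m\tr E^2\bigr).
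\end{align*}
The last step uses $m\le N$.

\step{Step 2: change of measure.}
Put $u=N\rho_Y$ and $E_Y=\frac12(u-I)(u+I)^{-1}$. Apply the variational
inequality for relative entropy to the conditional law of the history given
$Y$. With Step~1, it yields
\[
 m\,\E\log\bigl(1+\langle\psi_t,E_Y\psi_t\rangle\bigr)
 \le\mathcal I(Y)+\log2+m\,\E\tr(E_Y+E_Y^2).
\]
We have $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, and
$\langle\psi_t,E_Y\psi_t\rangle^2\le\langle\psi_t,E_Y^2\psi_t\rangle$. So the
left side is at least $m\,\E\tr(uE_Y-uE_Y^2)$. Rearranging,
\[
 \frac14\,\E\tr\frac{(u-I)^2}{u+I}\le\frac{\mathcal I(Y)+1}m .
\]
For $0\le x\le N$ one has $x\log x-x+1\le C(\log N)(x-1)^2/(x+1)$. Since
$\Delta(Y)=\E\tr(u\log u-u+I)$, this proves \eqref{eq:hyper}.

For the converse, record either the whole history or the point nearest to
$\psi_t$ in a $1/N$-net of the unit sphere. There are $2^{nt}$ histories, and
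the net can be chosen with at most $(3N)^{2N}$ points. In both cases $\rho_Y$
has an eigenvalue of at least $1-N^{-2}$, so its entropy is at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $0<\varepsilon<1$. Let $\Xi$ be independent of the walk, with density
$|\tr U|^{2m}/z$ relative to Haar measure. A volume argument covers $\U(N)$ by
at most $(6/\varepsilon)^{2N^2}$ operator-norm balls of radius
$\varepsilon/2$. On the ball about $I$ we have $|\tr U|\ge1-\varepsilon^2/8$.
Hence
\[
 z\ge(\varepsilon/6)^{2N^2}(1-\varepsilon^2/8)^{2m}.
\]
Also $d(U,I)^2=2-2|\tr U|$. For $m=\lceil C_\varepsilon N^2\rceil$, it follows
that $d(\Xi,I)\le\varepsilon$ with probability at least $1-\varepsilon$, and
that $z\ge e^{-C'_\varepsilon N^2}$.

The function $|\tr U|^{2m}$ is the normalized trace of $\pi_m(U)$. By
\eqref{eq:main}, the density of $U_t\Xi$ therefore differs from one by at most
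$2z^{-1}\exp(-t/L_m^C)$, uniformly. This is at most $\varepsilon$ when
$t\ge C''_\varepsilon N^2L^C$. Then $w_t\le4\varepsilon$.

For the lower bound we use \cite[Lemma~4.1]{Sep}: for fixed $R<\sqrt2$, a
$\|\cdot\|_2$-ball of radius $R$ has Haar measure at most
$\exp(-c_RN^2+O_R(N))$. A $d$-ball of radius below $\sqrt2$ is covered by a
bounded number of such balls. The law of $U_t$ has at most $2^{nt}$ atoms. If
$nt=o(N^2)$, a Haar unitary is thus at distance $\sqrt2-o(1)$ from all of them
with probability tending to one.
\end{proof}

\section{Discussion and open questions}

The separation between low moments and the full law does not require strong
noise. The amount of noise decides where the two ends of the hierarchy lie.
With $N$ continuous phases per step, the full law mixes near the Heisenberg
time \cite{Sep}. With two bits per step it needs about $N^2$ steps, and the
Heisenberg time marks instead the saturation of the information cost in
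Theorem~\ref{thm:hyper}. In both cases the low moments equilibrate much
earlier.

We have not optimized the exponent $C$. The proof loses powers of $k$ when it
adds errors along an orbit, and it cannot give the Ehrenfest time itself. It is
natural to expect a mixing time $O(\log N)$ when $m$, $n$ and $\alpha$ are
fixed.

The jump of the kick at $x=M$ enters only through \eqref{eq:VZ}, where it
removes interference between the two halves of the interval. Kicks that are
continuous across cell boundaries, including a single global momentum kick,
would need another way to control that interference. We have also used the
periodic quantization and dyadic $N$. Finally, our kicks are refreshed at every
step. The results say nothing about the eigenvalues of a fixed perturbed baker
map, or about the unperturbed one.

\end{document}
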